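\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Short proofs of uniqueness for curvature problems]{Short proofs of uniqueness for some anisotropic and isotropic curvature problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three principal uniqueness theorems of Li and Wan \cite{LW23}. First, their theorem on Orlicz-Christoffel-Minkowski problems is reduced to an integration by parts and the concavity of $P_k^{1/k}$. Second, and this is the main point, we show that every strictly convex solution of
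\[
F(\nabla^2u+ug_0)=\psi(u,r)\quad\text{on }\Sn,\qquad
\partial_1\psi\ge0,\quad \partial_2\psi\ge0,\quad \partial_1\psi+\partial_2\psi>0,
\]
is an origin-centred sphere. The proof is a reflection followed by the second derivative test at one point. It applies to every locally Lipschitz nondecreasing $F$, and in particular to the quotients $(P_k/P_l)^{1/(k-l)}$ that they consider. Third, a single divergence identity shortens the proof of their theorem on the isotropic $L_p$ dual Minkowski problem and extends it to
\[
-n-1<p\le-1,\qquad n+1\le q\le n+1-\frac{(1+p)(n+1+p)}{n(n+2)}.
\]
\end{abstract}

\maketitle

\section{Introduction}

Consider closed convex hypersurfaces that surround the origin of $\R^{n+1}$ and move by the normalized expanding flow
\[
\frac{\partial X}{\partial t}=\left(\frac{F(\lambda)}{\Psi(\nu,u,r)}-1\right)u\,\nu .
\]
Here $\nu$ is the outer unit normal, $u=\langle X,\nu\rangle$ is the support function, $r=|X|$, and $F$ is a symmetric function of the principal radii $\lambda=(\lambda_1,\dots,\lambda_n)$. We parametrize a hypersurface by its normal $z$ in the round sphere $(\Sn,g_0,\nabla)$. The radii are then the eigenvalues of $W=\nabla^2u+ug_0$, and the stationary hypersurfaces are the solutions of
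\begin{equation}\label{eq:general}
F(W)=\Psi(z,u,r)\quad\text{on }\Sn,
\end{equation}
where $F(W)$ means $F(\lambda)$. The basic examples of $F$ are built from the elementary symmetric functions $\sigma_k$ and their normalizations $P_k=\sigma_k/\binom nk$. Throughout, $u$ is smooth and positive, and \emph{strictly convex} means $W>0$.

Li and Wan \cite{LW23} proved a number of uniqueness theorems for \eqref{eq:general}. Their abstract singles out three, which are Theorems 1.1, 1.3 and 1.6 of that paper. We prove all three at full strength, without using any of their lemmas. For the second we give a different method. For the first and third we keep the underlying idea and shorten the argument.

\subsection{Uniqueness for Orlicz-(Christoffel)-Minkowski problems}

Let $\Gamma_k$ be the cone of symmetric matrices on which $P_1,\dots,P_k$ are positive. A solution of
\begin{equation}\label{eq:OCM}
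\varphi(u)P_k(W)=f\quad\text{on }\Sn
\end{equation}
is \emph{admissible} if $W\in\Gamma_k$ everywhere. For $\varphi(s)=s^{1-p}$ with $1<p<k+1$, uniqueness of admissible solutions was shown by Guan and Xia \cite{GX18}. The general statement is the following.

\begin{thm}[{\cite[Theorem 1.1]{LW23}}]\label{thm:A}
Let $2\le k\le n$, and let $f\in C(\Sn)$ and $\varphi\in C(0,\infty)$ be positive. Assume that
\begin{equation}\label{eq:phi}
\bigl(s\varphi^{\frac1k}(s)-t\varphi^{\frac1k}(t)\bigr)\bigl(\varphi^{\frac{k-1}k}(s)-\varphi^{\frac{k-1}k}(t)\bigr)<0\quad\text{whenever } 0<s<t .
\end{equation}
Then \eqref{eq:OCM} has at most one admissible solution.
\end{thm}

The inequality that we integrate is the one used in \cite{LW23}, and it goes back to Chern \cite{Ch59}. The saving is only in the tools. We need neither Chern's differential forms, nor mixed symmetric functions, nor an extension of the integral formulas to nonconvex $u$.

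\subsection{Uniqueness for a class of isotropic curvature problems}

We turn to the equation
\begin{equation}\label{eq:iso}
F(W)=\psi(u,r)\quad\text{on }\Sn .
\end{equation}
For quotients of the $P_k$, Simon \cite{Si67} studied the case in which $\psi$ depends only on $u$. Ivaki \cite{Iv23} treated $F=\det$ by the Heintze-Karcher inequality. Li and Wan treated all $F=(P_k/P_l)^{1/(k-l)}$ by combining Minkowski formulas, the operators $L_k$ and Newton-Maclaurin inequalities, in three cases according to $(k,l)$. The integral approach depends on the algebraic form of $F$. Our main result shows that monotonicity of $F$ is all that matters.

\begin{thm}\label{thm:B}
Let $n\ge1$. Let $F:(0,\infty)^n\to\R$ be symmetric, locally Lipschitz and nondecreasing in each variable. Let $\psi\in C^1((0,\infty)^2)$ satisfy
\begin{equation}\label{eq:psi}
\partial_1\psi\ge0,\qquad\partial_2\psi\ge0,\qquad\partial_1\psi+\partial_2\psi>0 .
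\end{equation}
Then every strictly convex solution of \eqref{eq:iso} is an origin-centred sphere.
\end{thm}

The proof compares $u$ with a reflected copy of itself at one point, and it has no case distinction. Reflection is Alexandrov's idea \cite{Al62}, and Chow and Gulliver \cite{CG96} applied it to support functions in the study of flows; see also the survey \cite{Ch23}. In place of the strong maximum principle and the boundary point lemma, we maximize a H\"older difference quotient. This device is familiar from regularity theory \cite{IL90}.

Quotients of the $P_k$ are nondecreasing by Lemma \ref{lem:mono} below, so we obtain the theorem of Li and Wan, now also for $n=1$.

\begin{cor}[{\cite[Theorem 1.3]{LW23}}]\label{cor:B}
Let $0\le l<k\le n$, and let $\psi\in C^1((0,\infty)^2)$ be positive and satisfy \eqref{eq:psi}. Then every strictly convex solution of
\[
\left(\frac{P_k(W)}{P_l(W)}\right)^{\frac1{k-l}}=\psi(u,r)\quad\text{on }\Sn
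\]
is an origin-centred sphere.
\end{cor}

\begin{rem}
Corollary \ref{cor:B} covers the Gaussian equation $u^{1-p}e^{-r^2/2}P_k(W)=1$ for $p\ge1$. Theorem \ref{thm:B} also applies to $F=\max_i\lambda_i$ and to $F=\sum_k\alpha_kP_k$ with $\alpha_k\ge0$. Such sums were studied for even solutions in \cite{Iv23}, under other conditions on $\psi$. The strict inequality in \eqref{eq:psi} cannot be omitted, because for constant $\psi$ a small translate of a solution is again a solution.
\end{rem}

\subsection{Uniqueness for $L_p$ dual Minkowski problems}

The isotropic $L_p$ dual Minkowski problem is
\begin{equation}\label{eq:pq}
u^{1-p}r^{q-n-1}\det W=1\quad\text{on }\Sn .
\end{equation}
For $q=n+1$ and $-n-1<p<1$, Brendle, Choi and Daskalopoulos \cite{BCD17} showed that the unit sphere is the only solution. Ivaki and Milman \cite{IM23} recovered the range $-n-1<p\le-1$ from the local Brunn-Minkowski inequality. For these $p$, their method was extended to $n\le q\le n+1$ by Hu and Ivaki \cite{HI24}, and to some $q>n+1$ by Li and Wan. For $n=1$, Tao \cite{Tao26} has counted the solutions for all $(p,q)$.

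\begin{thm}\label{thm:C}
Let $n\ge1$ and $\delta(t)=-\dfrac{(1+t)(n+1+t)}{n(n+2)}$. Assume one of the following:
\begin{enumerate}[(i)]
\item $-n-1<p\le-1$ and $n+1\le q\le n+1+\delta(p)$;
\item $1\le q<n+1$ and $-n-1-\delta(-q)\le p\le-n-1$.
\end{enumerate}
Then the unit sphere is the only strictly convex solution of \eqref{eq:pq}.
\end{thm}

\begin{rem}
Theorem 1.6 of \cite{LW23} has $\sqrt{\frac14+\delta}-\frac12$ in place of $\delta$ in both cases. This number is at most $\delta$, and is smaller when $\delta>0$, so Theorem \ref{thm:C} contains that result. The test map $r^{q-n-1}X$ and the computation of its mean come from \cite{LW23,HI24}. Our contribution is the identity \eqref{eq:div}. It merges two integrations by parts of \cite{LW23} and retains a term discarded there, and it replaces the ensuing estimates by two pointwise inequalities.
\end{rem}

Section \ref{sec:pre} records classical facts. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}, which are independent of one another.

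\section{Preliminaries}\label{sec:pre}

\subsection{Elementary symmetric functions}

\begin{lem}\label{lem:mono}
For $0\le l<k\le n$, the function $P_k/P_l$ is nondecreasing in each variable on $(0,\infty)^n$.
\end{lem}

\begin{proof}
Fix $i$, and let $s_j$ be the $j$-th elementary symmetric function of the variables other than $\lambda_i$, with $s_{-1}=s_n=0$. Since $\sigma_j=\lambda_is_{j-1}+s_j$, we have
$\sigma_l^2\,\partial_i(\sigma_k/\sigma_l)=s_{k-1}s_l-s_ks_{l-1}$.
This is nonnegative, because the sequence $(s_j)$ is log-concave by Newton's inequalities.
\end{proof}

Write $P_k^{ij}(A)=\partial P_k/\partial A_{ij}$, and sum over repeated indices. The function $P_k^{1/k}$ is concave on the convex cone $\Gamma_k$ \cite{Ga59,CNS85} and homogeneous of degree one. It therefore lies below its differential at any point:
\begin{equation}\label{eq:concave}
\tfrac1kP_k^{ij}(A)B_{ij}\ge P_k(A)^{\frac{k-1}k}P_k(B)^{\frac1k}\quad\text{for }A,B\in\Gamma_k,
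\end{equation}
with equality when $B=A$.

\subsection{Support functions}

For a smooth function $v$ on $\Sn$, put $W[v]=\nabla^2v+vg_0$. This is a Codazzi tensor, so $P_k^{ij}(W[v])$ is divergence free \cite{Re73}. For $k=n$, this says that the cofactor matrix of $W[v]$ is divergence free.

We use the following standard facts; see \cite[Section 2.5]{Sch14}. If $W=W[u]>0$, then $u$ is the support function of a convex body $K$, and the boundary point with normal $z$ is $X(z)=uz+\nabla u$. Moreover,
\begin{equation}\label{eq:X}
dX=W,\qquad r^2=u^2+|\nabla u|^2,\qquad r\nabla r=W\nabla u .
\end{equation}
Since $X(z)$ maximizes $\langle\cdot,z\rangle$ on $K$, we have $\langle X(z)-X(y),z-y\rangle\ge0$. If $W>\rho g_0$ for a constant $\rho$, we may apply this to the support function $u-\rho$, and obtain
\begin{equation}\label{eq:monotone}
\langle X(z)-X(y),z-y\rangle\ge\rho|z-y|^2\quad\text{for }y,z\in\Sn .
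\end{equation}

The map $\xi=X/r$ is a diffeomorphism of $\Sn$ with Jacobian $J=u\,r^{-n-1}\det W$. The polar body $K^*$ is also smooth and strictly convex. Marking its quantities with a star, we have
\begin{equation}\label{eq:polar}
\xi^*=\xi^{-1},\qquad u^*\circ\xi=1/r,\qquad r^*\circ\xi=1/u .
\end{equation}

\subsection{Spectral estimate}

The next lemma is needed only for Theorem \ref{thm:C}. It is Hilbert's local form of the Brunn-Minkowski inequality (see \cite{IM23}), and we include the usual derivation. Let $d\sigma$ be the area element of $\Sn$, and put $dV=u\det W\,d\sigma$. All integrals are over $\Sn$.

\begin{lem}\label{lem:BM}
If $W>0$, then every smooth function $f$ satisfies
\[
n\int f^2\,dV-n\frac{\left(\int f\,dV\right)^2}{\int dV}\le\int u\,W^{-1}(\nabla f,\nabla f)\,dV .
\]
\end{lem}

\begin{proof}
Subtracting a constant, we may assume $\int f\,dV=0$. For small $|t|$, the function $u+tuf$ is the support function of a body whose volume $\mathcal V(t)$ satisfies
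$\mathcal V'(t)=\int uf\det W[u+tuf]\,d\sigma$.
The Brunn-Minkowski inequality says that $\mathcal V^{1/(n+1)}$ is concave. As $\mathcal V'(0)=0$, it follows that $\mathcal V''(0)\le0$. The matrix $C=(\det W)W^{-1}$ is divergence free, so
$uC^{ij}W[uf]_{ij}=nfu\det W+\nabla_i(u^2C^{ij}f_j)$. Hence
\[
0\ge\mathcal V''(0)=\int ufC^{ij}W[uf]_{ij}\,d\sigma=n\int f^2\,dV-\int u^2C^{ij}f_if_j\,d\sigma .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $u,\bar u$ be admissible solutions. Put $a=P_k(W)^{1/k}$, $\bar a=P_k(\bar W)^{1/k}$ and $T^{ij}=\frac1kP_k^{ij}(W)$. Since $T$ is symmetric and divergence free, integration by parts and \eqref{eq:concave} give
\[
\int\bar u\,a^k\,d\sigma=\int\bar u\,T^{ij}W_{ij}\,d\sigma=\int u\,T^{ij}\bar W_{ij}\,d\sigma\ge\int u\,a^{k-1}\bar a\,d\sigma .
\]
Adding the same inequality with $u$ and $\bar u$ exchanged, we get
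\[
\int(\bar ua-u\bar a)(a^{k-1}-\bar a^{k-1})\,d\sigma\ge0 .
\]
By \eqref{eq:OCM}, the integrand is $f/(\varphi(u)\varphi(\bar u))$ times the left side of \eqref{eq:phi} at $(s,t)=(u,\bar u)$. That expression is symmetric in $s$ and $t$, so the integrand is negative where $u\ne\bar u$ and zero elsewhere. Therefore $u=\bar u$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $\rho,D>0$ with $\rho\le u\le r\le D$ and $\rho g_0<W\le Dg_0$. By compactness, there are $c,C>0$ such that $\partial_1\psi+\partial_2\psi\ge c$ on $[\rho,D]^2$ and
\[
F(\lambda_1+t,\dots,\lambda_n+t)-F(\lambda)\le Ct\quad\text{for }\lambda\in[\rho,D]^n,\ 0\le t\le D .
\]

Suppose that $u(y)>u(y')$ for some $y,y'\in\Sn$. Put $e=(y-y')/|y-y'|$ and $\tau(z)=\langle z,e\rangle$. The reflection $Rz=z-2\tau(z)e$ exchanges $y$ and $y'$. The function $\bar u=u\circ R$ also solves \eqref{eq:iso}, with the same bounds, and $\bar X(z)=RX(Rz)$.

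The difference $w=u-\bar u$ is Lipschitz, vanishes on the equator $\{\tau=0\}$, and is positive at the point $y\in\{\tau>0\}$. Let $0<\eps<1$. The quotient $w/\tau^{1-\eps}$ tends to zero at the equator, so it attains a positive maximum $m$ over $\{\tau>0\}$ at some point $z$. From now on we work at $z$, where $w>0$.

The function $m\tau^{1-\eps}$ touches $w$ from above at $z$. We have $\nabla\tau=e-\tau z$ and $\nabla^2\tau=-\tau g_0$, and $t\mapsto t^{1-\eps}$ is concave. Thus
\[
\nabla w=(1-\eps)w\Bigl(\frac e\tau-z\Bigr),\qquad\nabla^2w\le-(1-\eps)w\,g_0 .
\]
Adding $wz$ to the first relation and $wg_0$ to the second, we find
\begin{equation}\label{eq:touch}
X-\bar X=(1-\eps)\frac w\tau\,e+\eps wz,\qquad W\le\bar W+\eps w\,g_0 .
\end{equation}
By the second of these, the ordered eigenvalues satisfy $\lambda_i\le\bar\lambda_i+\eps w$. Since $F$ is nondecreasing,
\begin{equation}\label{eq:upperF}
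F(W)-F(\bar W)\le C\eps w .
\end{equation}

On the other hand, \eqref{eq:monotone} for the points $z$ and $Rz$ gives
$\langle X+\bar X,e\rangle=\langle X(z)-X(Rz),e\rangle\ge2\rho\tau$.
Taking the inner product of the first relation in \eqref{eq:touch} with $X+\bar X$, we obtain
\[
r^2-\bar r^2=(1-\eps)\frac w\tau\langle X+\bar X,e\rangle+\eps w(u+\bar u)\ge2\rho w .
\]
So both $r-\bar r$ and $u-\bar u=w$ are at least $\rho w/D$. Integrating $d\psi$ along the segment from $(\bar u,\bar r)$ to $(u,r)$ and using \eqref{eq:psi}, we get
\begin{equation}\label{eq:lowerpsi}
\psi(u,r)-\psi(\bar u,\bar r)\ge\frac{c\rho}D\,w .
\end{equation}

The left sides of \eqref{eq:upperF} and \eqref{eq:lowerpsi} are equal by \eqref{eq:iso}. Hence $c\rho/D\le C\eps$, which is false for small $\eps$. Therefore $u$ is constant.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\begin{proof}[Proof of Theorem \ref{thm:C}]
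Assume (i), and put $a=n+1+p$ and $b=q-n-1$. The hypothesis becomes
\begin{equation}\label{eq:ab}
0<a\le n,\qquad0\le b\le\frac{a(n-a)}{n(n+2)},
\end{equation}
and in particular $b<1$. Equation \eqref{eq:pq} reads $dV=u^pr^{-b}d\sigma$. Set
\[
d\mu=r^{2b}dV=u^pr^b\,d\sigma,\qquad s=\frac{|\nabla u|^2}{r^2},\qquad h=\frac{W(\nabla u,\nabla u)}{r^2}=\langle\nabla\log r,\nabla u\rangle .
\]
Writing $\sigma_1=\sigma_1(W)=\Delta u+nu$, we have $0\le s<1$ and $0\le h\le s\sigma_1$. Suppose that $u$ is not constant. We estimate
\[
E=\int u\bigl(\sigma_1+b(b+2)h\bigr)\,d\mu
\]
from below and from above.

\emph{Lower bound.} Let $Y=r^bX$. In an orthonormal frame $\{e_i\}$ that diagonalizes $W$, \eqref{eq:X} gives $\nabla_iY=r^b\lambda_i(e_i+bu_iX/r^2)$. Since $\langle X,e_i\rangle=u_i$, it follows that
\[
\int u\sum_i\lambda_i^{-1}|\nabla_iY|^2\,dV=E .
\]
From $\Delta z=-nz$ we get $n\int u^{p+1}z\,d\sigma=(p+1)\int u^p\nabla u\,d\sigma$, so that
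\[
\int Y\,dV=\int u^p(uz+\nabla u)\,d\sigma=\frac an\int r^b\nabla u\,dV .
\]
The $\R^{n+1}$-valued map $r^b\nabla u$ vanishes at a maximum of $u$ but not identically, so it is not constant. The Cauchy-Schwarz inequality for the last integral is therefore strict. Summing Lemma \ref{lem:BM} over the components of $Y$, we obtain
\begin{equation}\label{eq:lowerE}
E>\int\Bigl(nr^2-\frac{a^2}n|\nabla u|^2\Bigr)d\mu .
\end{equation}

\emph{Upper bound.} From $s=1-u^2/r^2$ we get $\langle\nabla s,\nabla u\rangle=2(1-s)h-2su$. Together with $p+1=a-n$, this gives
\begin{equation}\label{eq:div}
\dv\bigl((1+bs)\,u^{p+1}r^b\,\nabla u\bigr)=u^pr^b\,(uA-B),
\end{equation}
where
\begin{align*}
A&=(1+bs)(\sigma_1+bh)+2b(1-s)h,\\
B&=(1+bs)\bigl(nu^2+(n-a)|\nabla u|^2\bigr)+2bsu^2 .
\end{align*}
Since $s\sigma_1\ge h$ and $bs+2(1-s)\ge b$,
\[
A=\sigma_1+bs\sigma_1+bh+b\bigl(bs+2(1-s)\bigr)h\ge\sigma_1+b(b+2)h .
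\]
Since $n-a\le n+2$ and $sr^2=|\nabla u|^2$,
\begin{align*}
B&=nu^2+(n-a)|\nabla u|^2+bs\bigl((n+2)u^2+(n-a)|\nabla u|^2\bigr)\\
&\le nu^2+\bigl(n-a+b(n+2)\bigr)|\nabla u|^2=nr^2-\bigl(a-b(n+2)\bigr)|\nabla u|^2 .
\end{align*}
Integrating \eqref{eq:div} over $\Sn$, we conclude that
\begin{equation}\label{eq:upperE}
E\le\int uA\,d\mu=\int B\,d\mu\le\int\Bigl(nr^2-\bigl(a-b(n+2)\bigr)|\nabla u|^2\Bigr)d\mu .
\end{equation}

Comparing \eqref{eq:lowerE} with \eqref{eq:upperE} gives $a-b(n+2)<a^2/n$, which contradicts \eqref{eq:ab}. So $u$ is constant. Then \eqref{eq:pq} reads $u^{q-p}=1$, and $u=1$ because $q>p$.

For (ii) we use polarity, as in \cite{CHZ19,LW23}. Equation \eqref{eq:pq} says that $J=u^pr^{-q}$. By \eqref{eq:polar} we have $J^*\circ\xi=1/J$, and hence $J^*=(u^*)^{-q}(r^*)^{p}$. Thus $K^*$ solves \eqref{eq:pq} with the exponents $(-q,-p)$, and these satisfy (i). It follows that $K^*$, and with it $K$, is the unit ball.
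\end{proof}

\end{document}
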